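\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\Fp}{\mathbb F_p}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Hom}{Hom}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{alem}[subsection]{Lemma}
\theoremstyle{definition}\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}\newtheorem{rem}[subsubsection]{Remark}

\begin{document}
\title[Twisted loop spaces and the rank conjecture]{Twisted loop spaces, Gottlieb groups and the rank conjecture for products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{\textbf{Abstract}}
We prove the rank conjecture for homotopically central actions of $(\Z/p)^r$ on products of spheres, for every prime $p$ and spheres of arbitrary dimensions. More generally, we show that the $p$-rank of the Gottlieb group of a finite complex is at most the order of growth of its mod $p$ loop space homology. Both results follow from a Smith inequality for free loop spaces in which cohomological degrees are rescaled by $p$. We do not settle the conjecture for arbitrary actions at odd primes.

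\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper we use the rotation of loops to bound the rank of an elementary abelian $p$-group acting on a finite complex. Our motivation is the \emph{rank conjecture}: if $G=(\Z/p)^r$ acts freely on a finite complex $X\simeq S^{n_1}\times\dots\times S^{n_k}$, then $r\le k$.

For one sphere this is a theorem of Smith \cite{Smi}, and for two spheres it is due to Conner and Heller \cite{Con,Hel}. Spheres of equal dimension were treated by Carlsson \cite{Car} for homologically trivial actions, and Adem and Browder \cite{AB} removed that hypothesis for odd $p$. Hanke \cite{Han} proved the conjecture for $p>3\dim X$, and Okutan and Yal\c{c}{\i}n \cite{OY} proved it when the $n_i$ are large compared with their differences. VandeBogert \cite{Van} has recently settled the case $p=2$, as a consequence of Carlsson's conjecture at that prime.

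For odd $p$ and general $k$, each of these results restricts the dimensions of the spheres. We make no such restriction, and impose a condition on the action instead. The \emph{Gottlieb group} $J(Y)$ of a connected space $Y$ is the image of the evaluation map
\[\pi_1(\Map(Y,Y),\mathrm{id})\to\pi_1(Y);\]
see \cite{Got}. Write $X_G$ for the Borel construction. We call the action \emph{homotopically central} if $J(X_G)\to G$ is surjective. This holds if every element of $G$ is $G$-equivariantly homotopic to the identity of $X$, and for free actions the two conditions are equivalent. We require no compatibility between the homotopies, and we do not assume that the action extends to a torus.

\begin{ithm}[Corollary~\ref{spheres}]\label{A}
Let $p$ be any prime, let $G=(\Z/p)^r$, and let $X$ be a finite $G$-CW complex homotopy equivalent to a product of $k$ spheres of arbitrary positive dimensions. If the action is homotopically central, then some subgroup of rank at least $r-k$ has a fixed point. In particular, if the action is free then $r\le k$.
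\end{ithm}

The spheres enter the proof mainly through the growth of their loop space homology. For a space $Z$, put
\[B(Z;N)=\sum_{i\le N}\dim H^i(Z;\Fp).\]
Write $\Omega_1Z$ for the space of contractible based loops.

\begin{ithm}[Theorem~\ref{gottlieb}, Corollary~\ref{covers}]\label{B}
Let $Y$ be a connected finite complex with $B(\Omega_1Y;N)=O(N^k)$. Then $J(Y)$ has no subgroup isomorphic to $(\Z/p)^{k+1}$. If a finite cover of $Y$ is homotopy equivalent to a product of $k$ spheres, then $J(Y)$ is generated by $k$ elements.
\end{ithm}

Products of lens spaces show that these bounds are sharp. One may compare the theorem of F\'elix and Halperin \cite{FH}, which bounds the rational Gottlieb groups of a simply connected space by its category. Theorem~\ref{B} concerns torsion in the fundamental group, which rational methods do not see.

Both theorems rest on an inequality that holds for every action. For $\gamma\in\pi_1(Y)$, let $L_\gamma Y$ be the component of the free loop space $LY$ indexed by the conjugacy class $[\gamma]$.

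\begin{ithm}[Theorem~\ref{smith}]\label{C}
Let $G=(\Z/p)^r$ with $r\ge0$, let $X$ be a connected finite $G$-CW complex, and let $Y=X_G$. There is a constant $c$ such that for all $N\ge0$,
\[\sum_{[\gamma]\,:\,\gamma^p=1}B(L_\gamma Y;N)\le B(L_1Y;pN+c).\]
\end{ithm}

Each $\gamma\in J(Y)$ has $L_\gamma Y\simeq L_1Y$. So if $J(Y)$ contains $(\Z/p)^\rho$, then multiplying the degree by $p$ multiplies the amount of cohomology by at least $p^\rho$, and the order of growth is at least $\rho$. This is the same count that reads off the dimension of a ring of characteristic $p$ from its Frobenius.

The closest precedents for Theorem~\ref{C} that we know are the Smith inequalities for $p$-th iterates in Floer theory, due to Seidel \cite{Sei} and Shelukhin--Zhao \cite{SZ}. The point here is to control the cohomological degree, simultaneously for all the twisted components. Our construction combines two known devices. One is Steenrod's power construction, which B\"okstedt and Ottosen \cite{BO} applied to the equivariant cohomology of free loop spaces. The other is the Thom class of the locus where a loop meets itself, as used by Goresky and Hingston \cite{GH}.

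We have not been able to remove the hypothesis of Theorem~\ref{A}, so our results fall short of the full conjecture at odd primes. Section~\ref{limits} records what Theorem~\ref{C} says about a general action. It also shows by an example that growth of loop space homology alone does not bound the rank.

In Section~\ref{loops} we describe the components $L_\gamma Y$ as fixed sets of twisted rotations. We prove Theorem~\ref{C} in Section~\ref{ineq}, and give the applications in Section~\ref{apps}. Appendix~\ref{norm} contains the property of the multiplicative norm that we need.

\subsection{Notation}
We fix a prime $p$. Cohomology is singular cohomology with $\Fp$-coefficients, and dimensions may be infinite. If a finite group $K$ acts on $Z$, then $Z_K=(Z\times EK)/K$ and $H^*_K(Z)=H^*(Z_K)$. Spheres have positive dimension.

Let $C$ be a cyclic group of order $p$ with generator $\zeta$, and let $w_n$ be a basis of the line $H^n(BC)$. The product $w_aw_b$ is non-zero unless $p$, $a$ and $b$ are all odd. In particular, multiplication by $w_{(p-1)m}$ is injective for every $m\ge0$.

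\section{Twisted loop spaces}\label{loops}
In this section and the next, $G=(\Z/p)^r$, and $X$ is a connected finite $G$-CW complex.

\subsection{Loops in a Borel construction}
The complex $X$ is $G$-homotopy equivalent to a finite simplicial $G$-complex. Embed the latter in the permutation representation on its vertices, and take an open invariant regular neighbourhood. This gives an orthogonal representation $R$ of $G$, and a $G$-stable open subset $U\subset R$ which is $G$-homotopy equivalent to $X$. We fix these, put $d=\dim R$, and use $Y=U_G$ as our model for $X_G$.

For $g\in G$ and a $G$-space $Z$, set
\[\Pi_g(Z)=\{\sigma:[0,1]\to Z\ :\ \sigma(1)=g\sigma(0)\}.\]
Since $G$ is abelian, it acts pointwise on $\Pi_g(Z)$. We abbreviate $\Pi_g(U)$ to $\Pi_g$. For $\sigma\in\Pi_g$, the concatenation $\sigma\cdot g\sigma\cdots g^{p-1}\sigma$ is a closed loop in $U$. Let $\Pi_g^0$ be the open and closed subset of $\Pi_g$ on which this loop is contractible.

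\begin{lem}\label{components}
There are weak homotopy equivalences
\[\coprod_{[\gamma]\,:\,\gamma^p=1}L_\gamma Y\simeq\coprod_{g\in G}(\Pi_g^0)_G,
\qquad L_1Y\simeq(L_1U)_G.\]
\end{lem}
\begin{proof}
The map $U\times EG\to Y$ is a Galois covering with group $G$. Lifting loops gives
\[LY=\coprod_{g\in G}\bigl(\Pi_g\times\Pi_g(EG)\bigr)/G.\]
Evaluation at $0$ is a $G$-equivariant fibration $\Pi_g(EG)\to EG$ with contractible fibres. So the summand indexed by $g$ is weakly equivalent to $(\Pi_g)_G$.

A loop in $Y$ is contractible if and only if its lifts are contractible closed loops. This gives the second equivalence. If a loop lifts to a path with $U$-component $\sigma\in\Pi_g$, then its $p$-th power lifts to a closed loop with $U$-component $\sigma\cdot g\sigma\cdots g^{p-1}\sigma$. This gives the first.
\end{proof}

\subsection{Twisted rotations}
Put $W=LU=\Map(\R/\Z,U)$ and $W^0=L_1U$. The group $K=G\times C$ acts on $W$ by
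\[\bigl((a,\zeta^i)\lambda\bigr)(t)=a\,\lambda(t+i/p),\]
and it preserves $W^0$. Let $\psi:K\to C$ be the projection. For $g\in G$ put $\zeta_g=(g^{-1},\zeta)$ and $C_g=\langle\zeta_g\rangle$. Then $K=G\times C_g$, and we identify $C_g$ with $C$ by means of $\psi$.

Let $F_g$ be the fixed set of $C_g$ in $W$. It consists of the loops with $\lambda(t+1/p)=g\lambda(t)$. Sending $\lambda$ to the path $t\mapsto\lambda(t/p)$ is therefore a $G$-equivariant homeomorphism
\[F_g\cong\Pi_g.\]
It carries $F_g^0:=F_g\cap W^0$ onto $\Pi_g^0$. We use this identification from now on.

\subsection{A filtration}\label{filtration}
Let $h\in G$, and let $(Z,Z')$ be a pair of $K$-spaces on which $C_h$ acts trivially. The decomposition $K=G\times C_h$ and the K\"unneth theorem give
\[H_K^*(Z,Z')=H^*(BC)\otimes H_G^*(Z,Z').\]
We define
\[\Fil^j=\bigoplus_{i\ge j}H^*(BC)\otimes H^i_G(Z,Z').\]
On subspaces of $F_h$ we always use the filtration defined by $C_h$. The following properties are immediate.
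\begin{enumerate}
\item Pullback along equivariant maps of such pairs preserves the bigrading, and hence the filtration. This applies in particular to excision isomorphisms and their inverses.
\item We have $\Fil^i\cdot\Fil^j\subset\Fil^{i+j}$.
\item The image of $x\in H^*(BK)$ in $H_K^*(Z)$ is congruent to $(x|_{BC_h})\otimes1$ modulo $\Fil^1$.
\end{enumerate}

\section{A Smith inequality with a change of scale}\label{ineq}
Starting from a class of degree $j$ on one of the sets $F_g$, we construct an equivariant class on the whole of $W$ whose degree is $pj$ plus a constant.

\subsection{Extending classes from a fixed set}
Fix $g\in G$. For $\lambda\in W$ and $i\in\Z/p$, define
\[x_i(\lambda)=(\zeta_g^i\lambda)(0)=g^{-i}\lambda(i/p)\in U,
\qquad m(\lambda)=\frac1p\sum_{i}x_i(\lambda)\in R.\]
Let $V=\{(v_i)\in R^{\Z/p}:\sum_iv_i=0\}$. We make $V$ a representation of $K$ by letting $G$ act diagonally and letting $\zeta_g$ act by $(v_i)\mapsto(v_{i+1})$. Then $\dim V=(p-1)d$ and $V^{C_g}=0$. The map
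\[\nu:W\to V,\qquad \nu(\lambda)=\bigl(x_i(\lambda)-m(\lambda)\bigr)_i\]
is $K$-equivariant.

Let $D=\nu^{-1}(0)$. Let $O$ be the set of $\lambda$ for which the convex hull of the points $x_i(\lambda)$ lies in $U$. Then $D$ is closed, $O$ is open, both are $K$-stable, and
\[F_g\subset D\subset O.\]

For $\lambda\in O$, let $q(\lambda)$ be the concatenation of the following three paths, each traversed in time $1/3$:
\begin{itemize}
\item the segment from $m(\lambda)$ to $x_0(\lambda)=\lambda(0)$;
\item the path $\lambda|_{[0,1/p]}$;
\item the segment from $\lambda(1/p)=gx_1(\lambda)$ to $gm(\lambda)$.
\end{itemize}
Both segments lie in $U$, so we obtain a continuous $G$-equivariant map $q:O\to\Pi_g$. On $F_g$ the segments are constant. Hence $q|_{F_g}$ is $G$-homotopic, by reparametrisation, to the identification $F_g=\Pi_g$.

\begin{prop}\label{extend}
For each $\alpha\in H^j_G(F_g)$ there is a class $\tau_g(\alpha)\in H_K^{pj+(p-1)d}(W)$ with the following properties.
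\begin{enumerate}
\item For every $h\in G$, the restriction of $\tau_g(\alpha)$ to $F_h$ lies in $\Fil^j$.
\item There is $a\in\Fp^\times$, independent of $\alpha$, such that
\[\tau_g(\alpha)|_{F_g}\equiv a\,w_{(p-1)(j+d)}\otimes\alpha\pmod{\Fil^{j+1}}.\]
\end{enumerate}
\end{prop}
\begin{proof}
The vector bundle $V_K\to BK$ is $\Fp$-orientable. This is automatic for $p=2$, and for odd $p$ it holds because $K$ has odd order. Let $\theta\in H_K^{(p-1)d}(V,V\setminus0)$ be a Thom class, and let $e\in H^{(p-1)d}(BK)$ be the Euler class.

Let $\Nm:H_G^j(O)\to H_K^{pj}(O)$ be the norm of Appendix~\ref{norm}. By excision we have a class
\[\Nm(q^*\alpha)\cup\nu^*\theta\in H_K^{pj+(p-1)d}(O,O\setminus D)\cong H_K^{pj+(p-1)d}(W,W\setminus D).\]
We define $\tau_g(\alpha)$ to be its image in $H_K^*(W)$.

By naturality, $\tau_g(\alpha)|_{F_h}$ is the image of $\Nm\bigl((q^*\alpha)|_{O\cap F_h}\bigr)\cup\nu^*\theta$ under
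\[H_K^*\bigl(O\cap F_h,(O\setminus D)\cap F_h\bigr)\cong H_K^*(F_h,F_h\setminus D)\to H_K^*(F_h).\]
The first factor lies in $\Fil^j$ by Lemma~\ref{leading}. Properties (1) and (2) of Section~\ref{filtration} now give the first claim.

Since $F_g\subset D$ and $(q^*\alpha)|_{F_g}=\alpha$, we have $\tau_g(\alpha)|_{F_g}=\Nm(\alpha)\cup e$. As a representation of $C_g$, the space $V$ is a sum of non-trivial real irreducible representations. The Euler class of each of these is a non-zero multiple of $w_2$ if $p$ is odd, and is $w_1$ if $p=2$. So $e|_{BC_g}$ is a non-zero multiple of $w_{(p-1)d}$. The second claim follows from Lemma~\ref{leading} and property (3) of Section~\ref{filtration}.
\end{proof}

\subsection{Separating the fixed sets}
The sets $F_g$ can meet when the action on $X$ is not free. We separate their contributions with classes whose degree does not depend on $j$.

\begin{lem}\label{separate}
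For each $g\in G$ there is a class $\varepsilon_g\in H^{2r(p-1)}(BK)$ whose restriction to $BC_h$ is non-zero if and only if $h=g$.
\end{lem}
\begin{proof}
Identify $C$ with $\Fp$ by $\zeta\mapsto1$. Let $\chi_1,\dots,\chi_r$ be a basis of $\Hom(G,\Fp)$, extended to $K=G\times C$ trivially on $C$. Let $t_i$ and $u$ be the Bocksteins in $H^2(BK)$ of $\chi_i$ and $\psi$. Then $u|_{BC_h}$ is not nilpotent, and $t_i|_{BC_h}=\chi_i(\zeta_h)\,u|_{BC_h}$. The values $\chi_i(\zeta_h)$ determine $h$, so we may take
\[\varepsilon_g=\prod_{i=1}^r\ \prod_{b\in\Fp\setminus\{\chi_i(\zeta_g)\}}(t_i-bu).\qedhere\]
\end{proof}

\subsection{The inequality}
\begin{thm}\label{smith}
Put $c=(p-1)(d+2r)$. For every $N\ge0$ we have
\[\sum_{[\gamma]\,:\,\gamma^p=1}B(L_\gamma Y;N)\le B(L_1Y;pN+c).\]
\end{thm}
\begin{proof}
Put $M=pN+c$. We show that $\dim H_K^M(W^0)$ lies between the two sides.

For $g\in G$ and $0\le j\le N$, choose a basis of $H_G^j(F_g^0)$, and extend its members by zero to $F_g$. For each such member $\alpha$, define
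\[y_{g,\alpha}=\psi^*(w_{p(N-j)})\cup\varepsilon_g\cup\tau_g(\alpha)\in H_K^M(W).\]
The product $w_{p(N-j)}\,w_{2r(p-1)}\,w_{(p-1)(j+d)}$ is a non-zero multiple of $w_{M-j}$. So Proposition~\ref{extend}, Lemma~\ref{separate} and Section~\ref{filtration} give
\[y_{g,\alpha}|_{F_h}\equiv
\begin{cases}a_{g,j}\,w_{M-j}\otimes\alpha&\text{if }h=g,\\0&\text{if }h\ne g\end{cases}
\pmod{\Fil^{j+1}},\]
where $a_{g,j}\in\Fp^\times$.

We claim that the restrictions of the $y_{g,\alpha}$ to $W^0$ are linearly independent. Suppose there is a non-trivial relation. Let $j$ be the least degree of an $\alpha$ occurring in it, and choose $g$ such that some $y_{g,\alpha}$ with $\deg\alpha=j$ occurs. Restrict the relation to $F_g^0$ and reduce modulo $\Fil^{j+1}$. Only the terms with this $g$ and this $j$ survive. They give a non-trivial relation among the chosen basis of $H_G^j(F_g^0)$, which is a contradiction. Using Lemma~\ref{components}, we conclude that
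\[\dim H_K^M(W^0)\ge\sum_{g\in G}\sum_{j\le N}\dim H_G^j(F_g^0)=\sum_{[\gamma]\,:\,\gamma^p=1}B(L_\gamma Y;N).\]

For the other bound, consider the Serre spectral sequence
\[H^a\bigl(C;H_G^b(W^0)\bigr)\Longrightarrow H_K^{a+b}(W^0).\]
The periodic resolution shows that $\dim H^a(C;A)\le\dim A$ for any $\Fp[C]$-module $A$. By Lemma~\ref{components} again,
\[\dim H_K^M(W^0)\le\sum_{b\le M}\dim H_G^b(W^0)=B(L_1Y;M).\qedhere\]
\end{proof}

\section{Applications to Gottlieb groups and group actions}\label{apps}
We continue to let $G=(\Z/p)^r$ act on a connected finite $G$-CW complex $X$, and write $Y=X_G$. Let $s(X)$ be the largest rank of an isotropy subgroup. Taking $r=0$ gives statements about arbitrary connected finite complexes.

\subsection{Polynomial growth}
\begin{lem}\label{growth}
If $B(\Omega_1X;N)=O(N^k)$, then $B(L_1Y;N)=O(N^{k+s(X)})$.
\end{lem}
\begin{proof}
Let $H$ be an elementary abelian $p$-group of rank $s$. A finite-dimensional $\Fp[H]$-module $A$ is an iterated extension of trivial modules. Therefore
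\[\sum_{a\le N}\dim H^a(H;A)\le\dim A\cdot B(BH;N)=\dim A\cdot\binom{N+s}{s}.\]
Suppose that $X$ has $n$ orbits of cells, and let $\mathcal A$ be a local system of finite-dimensional $\Fp$-vector spaces on $Y$. Filtering $Y$ by the Borel constructions of the skeleta of $X$ gives
\[\sum_{a\le N}\dim H^a(Y;\mathcal A)\le n\cdot\operatorname{rank}\mathcal A\cdot\binom{N+s(X)}{s(X)}.\]
Up to homotopy $X$ is a covering of $Y$, so $\Omega_1Y\simeq\Omega_1X$. The Serre spectral sequence of $\Omega_1Y\to L_1Y\to Y$ now shows that
\[B(L_1Y;N)\le n\binom{N+s(X)}{s(X)}B(\Omega_1X;N).\qedhere\]
\end{proof}

\begin{prop}\label{average}
If $B(\Omega_1X;N)=O(N^k)$, then
\[\liminf_{N\to\infty}\ \sum_{[\gamma]\,:\,\gamma^p=1}\frac{B(L_\gamma Y;N)}{B(L_1Y;N)}\le p^{k+s(X)}.\]
\end{prop}
\begin{proof}
The denominators are positive, and they are finite by Lemma~\ref{growth}. Suppose that the sum is at least $\vartheta>0$ for all $N\ge N_0$, where $N_0\ge1$. Define $N_{i+1}=pN_i+c$, so that $N_i=O(p^i)$. By Theorem~\ref{smith},
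\[B(L_1Y;N_{i+1})\ge\vartheta\,B(L_1Y;N_i).\]
Hence $B(L_1Y;N_i)\ge\vartheta^i$. Lemma~\ref{growth} gives $\vartheta^i=O(p^{i(k+s(X))})$, so $\vartheta\le p^{k+s(X)}$.
\end{proof}

\subsection{Gottlieb groups}
Recall that $J(Y)$ is a central subgroup of $\pi_1(Y)$ \cite{Got}.

\begin{thm}\label{gottlieb}
Suppose that $B(\Omega_1X;N)=O(N^k)$. If $J(Y)$ contains a subgroup isomorphic to $(\Z/p)^\rho$, then $\rho\le k+s(X)$.
\end{thm}
\begin{proof}
Let $\gamma\in J(Y)$. A loop in $\Map(Y,Y)$ based at the identity and evaluating to $\gamma$ is the same thing as a section of $L_\gamma Y\to Y$. Concatenation with this section is a map $L_1Y\to L_\gamma Y$. Concatenation with the reversed section is a homotopy inverse. Since $\gamma$ is central, distinct elements of $J(Y)$ index distinct components. So at least $p^\rho$ terms of the sum in Proposition~\ref{average} are equal to $1$.
\end{proof}

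\begin{rem}\label{homogeneous}
The growth hypothesis holds with $k=\operatorname{rank}Q$ if $X\simeq Q/H$, where $Q$ is a simply connected compact Lie group and $H$ is a closed subgroup. Indeed, $\Omega_1X$ fibres over the identity component of $H$ with fibre $\Omega Q$. By Bott's theorem \cite{Bot} the integral homology of $\Omega Q$ is torsion free. Its Poincar\'e series over any field is therefore that of a polynomial ring on $k$ generators.
\end{rem}

\subsection{Products of spheres}
\begin{defn}
The action of $G$ on $X$ is \emph{homotopically central} if the composite $J(X_G)\subset\pi_1(X_G)\to G$ is surjective.
\end{defn}

\begin{rem}
Suppose that $g:X\to X$ is $G$-homotopic to the identity. Such a homotopy joins the identity of $X_G$ to the map $[x,z]\mapsto[gx,z]=[x,g^{-1}z]$. Any two $G$-maps $EG\to EG$ are $G$-homotopic, so we can return to the identity by a homotopy in the second variable. The resulting element of $J(X_G)$ maps to $g^{\pm1}$. Thus the action is homotopically central if every $g$ is $G$-homotopic to the identity. For a free action the converse follows by lifting homotopies from $X/G$ to $X$.
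\end{rem}

\begin{cor}\label{spheres}
Suppose that $X$ is homotopy equivalent to a product of $k$ spheres, and that the action is homotopically central. Then $r\le k+s(X)$.
\end{cor}
\begin{proof}
Let the spheres have dimensions $n_1,\dots,n_k$, and suppose that exactly $a$ of them are circles. The Poincar\'e series of $\Omega_1X$ is $\prod_{n_i\ge2}(1-t^{n_i-1})^{-1}$. Hence $B(\Omega_1X;N)=O(N^{k-a})$.

The group $\pi_1(Y)$ contains $\Z^a$ with finite index. So $J(Y)$ is a finitely generated abelian group of torsion-free rank at most $a$. By Theorem~\ref{gottlieb}, its torsion subgroup has $p$-rank at most $k-a+s(X)$. Since $J(Y)$ surjects onto $G$,
\[r\le\dim J(Y)/pJ(Y)\le a+\bigl(k-a+s(X)\bigr).\qedhere\]
\end{proof}

\begin{cor}\label{covers}
Let $Z$ be a connected finite complex with a finite cover homotopy equivalent to a product of $k$ spheres. Then $J(Z)$ is generated by $k$ elements.
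\end{cor}
\begin{proof}
Let $a$ be the number of circle factors. As above, $J(Z)$ is a finitely generated abelian group of torsion-free rank at most $a$, and $B(\Omega_1Z;N)=O(N^{k-a})$ at every prime. Apply Theorem~\ref{gottlieb} with $r=0$ at each prime. It shows that the torsion subgroup of $J(Z)$ is generated by $k-a$ elements.
\end{proof}

If the action is built from spherical fibrations, the hypothesis is needed only on the base.

\begin{cor}
Let $X$ be as in Corollary~\ref{spheres}, and let $X_l\to\dots\to X_0=X$ be $G$-maps between connected finite $G$-CW complexes. Suppose that each $(X_{i+1})_G\to(X_i)_G$ is equivalent to an $\Fp$-orientable spherical fibration. Then $r\le k+l+s(X_l)$.
\end{cor}
\begin{proof}
It suffices to show that $s(X_{i+1})\ge s(X_i)-1$. Write $B_i(N)=B((X_i)_G;N)$. By Quillen's theorem \cite[Thm.~7.7]{Qui}, the finitely generated algebra $H_G^*(X_i)$ has Krull dimension $s(X_i)$. So for $N\ge1$ the function $B_i(N)$ is bounded above and below by positive multiples of $N^{s(X_i)}$.

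Let $e$ be the Euler class of the fibration. The Gysin sequence embeds $H_G^*(X_i)/(e)$ in $H_G^*(X_{i+1})$. Hence
\[B_{i+1}(N)\ge B_i(N)-B_i(N-\deg e)\ge\dim H_G^N(X_i).\]
Summing over degrees gives $(N+1)B_{i+1}(N)\ge B_i(N)$, as required.
\end{proof}

\subsection{General actions}\label{limits}
Let $G$ act freely on a simply connected product $X$ of $k$ spheres, with no further hypothesis. Proposition~\ref{average} says that
\[\liminf_{N\to\infty}\ \frac1{|G|}\sum_{g\in G}\frac{B(L_g(X/G);N)}{B(L_1(X/G);N)}\le p^{k-r}.\]
So the rank conjecture holds for this action as soon as the left-hand side exceeds $1/p$. For a homotopically central action it is equal to $1$. We have no lower bound of this strength in general.

Such a bound cannot follow from polynomial growth alone, even if every element is non-equivariantly homotopic to the identity. The compact Lie group $\mathrm G_2$ has rank $2$ and contains a subgroup $G\cong(\Z/2)^3$ \cite{BS}. This subgroup acts freely by left translations, each of which is homotopic to the identity. By Remark~\ref{homogeneous} we may take $k=2$, whereas $r=3$. Theorem~\ref{gottlieb} shows that the Gottlieb group of $G\backslash\mathrm G_2$ has order at most $4$, although its fundamental group is abelian of order $8$ and acts trivially on all homotopy groups. In particular, Theorem~\ref{B} becomes false if $J(Y)$ is replaced by the subgroup of $\pi_1(Y)$ that acts trivially on $\pi_*(Y)$.

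\appendix
\section{The multiplicative norm}\label{norm}
We recall Steenrod's construction; see \cite[Ch.~VII]{SE} or \cite[\S4.L]{Hat}. Let $C$ act on $Z^p$ by cyclic permutation. To $\beta\in H^j(Z)$ there is associated a class $P(\beta)\in H_C^{pj}(Z^p)$, naturally in $Z$. Its pullback along the diagonal $BC\times Z\to(Z^p)_C$ satisfies
\begin{equation}\label{steenrod}\tag{$*$}
\Delta^*P(\beta)\in c_j\,w_{(p-1)j}\otimes\beta+\bigoplus_{i>j}H^{pj-i}(BC)\otimes H^i(Z),
\end{equation}
where $c_j\in\Fp^\times$ depends only on $j$. This expresses the facts that the Steenrod operation of degree zero is the identity and that those of negative degree vanish.

If $T$ is a $C$-space, then the map $\iota:T\to T^p$ given by $\iota(t)=(t,\zeta t,\dots,\zeta^{p-1}t)$ is equivariant. So $\beta\mapsto\iota^*P(\beta)$ is a map $H^j(T)\to H_C^{pj}(T)$, natural for maps of $C$-spaces.

Now let $K=G\times C$, let $Z$ be a $K$-space, and take $T=(Z\times EK)/G$. This is a model for $Z_G$. It is also a Galois covering of $Z_K$ with group $K/G=C$, so $H_C^*(T)=H_K^*(Z)$. We obtain a map
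\[\Nm:H_G^j(Z)\to H_K^{pj}(Z),\]
natural in $Z$ and independent of the model of $EK$. It is the topological form of the norm of Evens \cite{Eve}. It is not additive in general, and we never use additivity.

\begin{alem}\label{leading}
Suppose that $C_h$ acts trivially on $Z$. For $\beta\in H_G^j(Z)$ we have
\[\Nm(\beta)\equiv c_j\,w_{(p-1)j}\otimes\beta\pmod{\Fil^{j+1}},\]
where the filtration is the one defined by $C_h$. In particular $\Nm(\beta)\in\Fil^j$.
\end{alem}
\begin{proof}
Using $K=G\times C_h$, choose $EK=EG\times EC_h$. Then $T=Z_G\times EC_h$, and $C=C_h$ acts only on the second factor. The projection $T\to Z_G$ is a homotopy equivalence, and it is equivariant for the trivial action on $Z_G$. The induced isomorphism $H^*(BC\times Z_G)\cong H_C^*(T)=H_K^*(Z)$ is the one used in Section~\ref{filtration}. By naturality it carries $\Delta^*P(\beta)$ to $\Nm(\beta)$. The lemma follows from \eqref{steenrod}.
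\end{proof}

\end{document}
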